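# Prasad's duality involution and the Frobenius–Schur indicators of finite reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any connected reductive group over a finite field. We determine which irreducible characters of $G^F$ are taken to their duals by Prasad's involution for some pinning, with no hypothesis on the centre or the characteristic. We prove that the associated sign is always $+1$. The answer involves a new obstruction, which shows that the criterion of Arote and Mishra must be corrected in types $B_n$, $D_{2m}$ and $E_7$. The same method gives the Frobenius–Schur indicator of every irreducible character of $G^F$.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb F_q$, of characteristic $p$, with Frobenius map $F$. Fix an $F$-stable pinning, with torus $T_0$, Borel subgroup $B_0$, root system $\Phi$ and Weyl group $W$. Prasad's involution $\iota$ [P19] is the pinned automorphism $-w_0$, composed with conjugation by the element of the adjoint torus on which every simple root equals $-1$.

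We say that $\iota$ *dualizes* $\rho\in\operatorname{Irr}(G^F)$ if $\rho\circ\iota=\bar\rho$. The representation then carries a nonzero bilinear form with $J(gv,\iota(g)v')=J(v,v')$. The *sign* of $\rho$ is $+1$ if $J$ is symmetric and $-1$ if $J$ is alternating.

### 1.1. Previous results

Arote and Mishra [AM1, Theorem 1.3] state that if $2H^1(F,Z(G))=0$, then $\iota$ dualizes $\rho$ exactly when its unipotent Jordan correspondent $u$ has Frobenius eigenvalues $\pm1$. Read on each simple factor, this condition says that $u$ is real-valued [Ge]. They define the sign but do not compute it. Generic characters had been treated by Yang [Ya]. The sign is known to be $+1$ for several classical groups, including general linear groups [Go1], unitary groups [ThV] and symplectic groups [V1].

Ordinary Frobenius–Schur indicators are known for:

- unipotent characters [Oh, L02, Ge];
- generic and semisimple characters, under hypotheses on $G$ [P98, V2];
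- special linear groups [Tu], and symplectic and orthogonal groups [Go2, V3];
- exceptional groups of small rank, and $F_4$, adjoint $E_7$ and $E_8$ [TrV].

I know of no general formula, even for all characters of unitary or spin groups. Recent work on disconnected centres gives a pinned Jordan decomposition for $p\ge5$ [AM2] and Galois equivariance results in type $C$ [Ru]. Neither is used here.

### 1.2. Notation

Put $\Bbbk=\overline{\mathbb F}_q$, $Y=X_*(T_0)$ and $T_0^*=\operatorname{Hom}(Y,\Bbbk^\times)$. The map $F$ acts on $Y$ as $q\phi$. Each $\gamma\in W\phi$ gives an $F$-stable maximal torus $T_\gamma$. Characters of $T_\gamma^F$ correspond to elements $s\in T_0^*$ with $\gamma(s)=s^q$. Write $R_{\gamma,s}$ for the Deligne–Lusztig character.

Let $\Phi_s=\{\alpha:s(\alpha^\vee)=1\}$, with Weyl group $W_s$ and positive system $\Phi_s^+$. A rational Lusztig series is given by $s$ and an element $\psi\in W\phi$ with $\psi(s)=s^q$ and $\psi\Phi_s^+=\Phi_s^+$. It consists of the constituents of the $R_{\gamma,s}$ with $\gamma\in W_s\psi$. Let $H=C^\circ_{G^*}(s)$, with the rational structure defined by $\psi$.

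Let $\rho$ belong to this series. Choose a regular embedding $G\subset\tilde G$ and $\chi\in\operatorname{Irr}(\tilde G^F)$ above $\rho$. Let $(\tilde s,u)$ be its Jordan label, where $\tilde s$ lifts $s$ and $u$ is a unipotent character of $H^F$.

Write $\pm W$ for the two cosets of $W$ in $\{\pm1\}\times W$, and put
$$A_u^\pm=\{b\in\pm W:\ b(s)=s,\ b\Phi_s^+=\Phi_s^+,\ b\psi=\psi b,\ b(u)=u\}.$$
Here $b$ acts on unipotent characters as a diagram automorphism of $H$. The abelian group $A_u=A_u^+$ is the stabilizer of $u$ in $(C_{G^*}(s)/H)^F$.

For $b\in A_u^\pm$, the central element $b(\tilde s)\tilde s^{-1}$ defines a character $\lambda_b$ of $\tilde G^F/G^F$. By [L88], the $G_{\rm ad}^F$-orbit $\mathcal O$ of $\rho$ is a torsor under the character group $\widehat{A_u}$. An element $g\in\tilde G^F$ acts on it through $a\mapsto\lambda_a(g)$.

**The sign $\kappa$.** Write $u=\boxtimes_i u_i$, where $i$ runs over the $\psi$-orbits of irreducible components of $\Phi_s$. Each $u_i$ is a unipotent character of an absolutely simple group over an extension of $\mathbb F_q$, whose type we call the type of $i$. For a diagram automorphism $b$ with $b^2=1$ and $b\psi=\psi b$, let $\kappa_u(b)$ be the product of the following factors over the $b$-stable orbits $i$.

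| Action of $b$ on the components in $i$ | Type of $i$ and label of $u_i$ | Factor |
|---|---|---|
| moves them | $B$ or $C$, symbol of defect $2e+1$ | $(-1)^{e(e+1)/2}$ |
| moves them | $D$, symbol of defect $4e$ | $(-1)^e$ |
| stabilizes each, acting nontrivially | ${}^2A$, partition with 2-core of size $c$ | $(-1)^{\lfloor c/2\rfloor}$ |
| stabilizes each, acting nontrivially | ${}^2E_6$, Harish-Chandra series of ${}^2A_5$ | $-1$ |

In every other case the factor is $+1$.

### 1.3. New results

Put $\rho^\dagger=\bar\rho\circ\iota$ and $A_u[2]=\{a\in A_u:a^2=1\}$.

**Theorem A.** *Let $G$, $q$ and $\rho\in\operatorname{Irr}(G^F)$ be arbitrary.*

1. *$\rho^\dagger\in\mathcal O$ if and only if $u$ is real.*
2. *Suppose $u$ is real, and write $\rho^\dagger=\xi\cdot\rho$ with $\xi\in\widehat{A_u}$. Then $\xi(a)=\kappa_u(a)$ for all $a\in A_u[2]$.*
3. *The involution attached to some $F$-stable pinning dualizes $\rho$ if and only if $u$ is real and $\kappa_u=1$ on $A_u[2]$. In that case each such involution dualizes exactly $|A_u[2]|$ members of $\mathcal O$.*
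4. *Whenever $\iota$ dualizes $\rho$, the sign of $\rho$ is $+1$.*

The group $\widehat{A_u}$ is a quotient of $H^1(F,Z(G))$. So under the hypothesis of [AM1] we have $A_u=A_u[2]$, and $\rho^\dagger=\kappa_u\cdot\rho$ for every pinning whenever $u$ is real.

Choose $t\in\tilde T_0^F$ with $\alpha(t)=-1$ for all simple roots $\alpha$. Write $\nu$ for the Frobenius–Schur indicator and $\omega$ for central characters.

**Theorem B.** *Let $G$, $q$ and $\rho$ be arbitrary. Every $b\in A_u^-$ satisfies $b^2=1$. If $u$ is not real, then $\nu(\rho)=0$. If $u$ is real, then*
$$\nu(\rho)=\frac{\omega_\chi(t^2)}{|A_u|}\sum_{b\in A_u^-}\kappa_u(b)\lambda_b(t).$$
*In particular, if $Z(G)$ is connected, we may take $\tilde G=G$. For real $\rho$ the set $A_u^-$ then has a single element $b$, and $\nu(\rho)=\omega_\rho(t^2)\kappa_u(b)$.*

**Corollary C.**

1. *Suppose that $|Z(G)/Z(G)^\circ|$ is odd, or that $G$ has no simple factor of type $B_n$ ($n\ge3$), $D_{2m}$ ($m\ge3$) or $E_7$. Then $\rho$ is dualized for some pinning if and only if $u$ is real.*
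2. *For the split simply connected group of each of these types and every odd $q$, some $\rho$ with $u$ real is dualized for no pinning.*
3. *Suppose $w_0$ acts on $Y$ as $-1$, and put $z_G=\prod_{\alpha>0}\alpha^\vee(-1)$. Then every real $\rho\in\operatorname{Irr}(G^F)$ has $\nu(\rho)=\omega_\rho(z_G)$. This covers $\mathrm{Spin}_{2n+1}(q)$, $\mathrm{Spin}^\pm_{4m}(q)$ and $E_7(q)_{\rm sc}$.*
4. *Let $\rho$ be a real irreducible character of $\mathrm U_n(q)$. Let $c_\pm$ be the sizes of the 2-cores of the partitions attached to the eigenvalues $\pm1$ of $s$, with $c_-=0$ if $p=2$. Then $\nu(\rho)=\omega_\rho(t^2)(-1)^{\lfloor c_+/2\rfloor+\lfloor c_-/2\rfloor}$.*

The groups in part 2 satisfy $2H^1(F,Z(G))=0$. Hence Theorems 1.3 and 1.4 of [AM1] (arXiv numbering) are false as stated. The step that fails is their Lemma 4.4; their criterion for connected centre is unaffected. Section 7 confirms the failure by an independent elementary example.

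The main tool is the following formula. For a $\gamma$-stable set of roots $\Sigma$, let $\operatorname{sgn}(\gamma|\Sigma)$ be the sign of the induced permutation. Put $\Phi^{\pm\tau}=\{\alpha:\tau\alpha=\pm\alpha\}$.

**Theorem D.** *Let $\hat G=G\cup\mathcal D$ be an algebraic group over $\mathbb F_q$, where $\mathcal D$ is a connected component, possibly $G$ itself. Let $\lambda$ be a linear character of $\hat G^F$ of order prime to $p$. Let $T\subset G$ be an $F$-stable maximal torus with root system $\Phi$, and let $\theta\in\operatorname{Irr}(T^F)$. Then*
$$\frac1{|G^F|}\sum_{d\in\mathcal D^F}\lambda(d)R_T^G(\theta)(d^2)=\frac1{|T^F|}\sum_{\substack{d\in N_{\mathcal D}(T)^F\\ d^2\in T}}\lambda(d)\theta(d^2)\operatorname{sgn}(F|\Phi^{-d}).$$

The case $\mathcal D=G$, $\lambda=\theta=1$ is due to Lusztig–Vogan [LV] and Geck–Malle [GM1], building on Kottwitz [Ko].

## 2. Preliminaries

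Throughout, "involution" includes the identity, and $\epsilon_L=(-1)^{\mathbb F_q\text{-rank of }L}$.

### 2.1. Indicators and signs

Let $\sigma$ be an involutive automorphism of a finite group $\Gamma$, and let $\lambda$ be a $\sigma$-invariant linear character. Put
$$\nu_{\sigma,\lambda}(f)=|\Gamma|^{-1}\sum_g\lambda(g)f(g\sigma(g)).$$
For irreducible $\chi$, this is the trace of transposition on the space of bilinear forms with $J(gv,\sigma(g)v')=\lambda(g)^{-1}J(v,v')$; compare [KM]. So it vanishes unless $\bar\chi\circ\sigma=\lambda\chi$, and in that case it is the symmetry sign of $J$.

If $\Sigma=-\Sigma$ and $P$ is any set of representatives for $\Sigma/\pm1$, then
$$\operatorname{sgn}(\gamma|\Sigma)=(-1)^{\#\{\beta\in P:\ \gamma^{-1}\beta\notin P\}}.\tag{2.1}$$
In particular $\operatorname{sgn}(\gamma|\Phi)=\epsilon_G\epsilon_{T_\gamma}$. If $\tau$ is an involution of a root system $\Psi$ commuting with $\gamma$, then
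$$\operatorname{sgn}(\gamma|\Psi)=\operatorname{sgn}(\gamma|\Psi^\tau)\operatorname{sgn}(\gamma|\Psi^{-\tau}).\tag{2.2}$$
Indeed, on the remaining roots we may choose $P$ to be $\tau$-stable, and then $\tau$ acts freely on the set counted in (2.1).

### 2.2. Jordan decomposition

Suppose $Z(G)$ is connected. Then $\operatorname{Stab}_W(s)=W_s$. We use the Jordan decomposition $\chi_{s,u}$ of Lusztig [L84], normalized as in [DM, Theorem 7.1]. Two labels give the same character exactly when their quadruples $(s,\Phi_s^+,\psi,u)$ are $W$-conjugate. Write $R_\gamma^H$ for the unipotent Deligne–Lusztig characters of $H^F$. We use four properties.

- **(J1)** $\epsilon_G\epsilon_HR_{\gamma,s}=\sum_u\langle R^H_\gamma,u\rangle\chi_{s,u}$ for $\gamma\in W_s\psi$.
- **(J2)** $\hat z\chi_{s,u}=\chi_{sz,u}$, where $\hat z$ is the linear character attached to $z\in Z(G^*)^F$.
- **(J3)** $\overline{\chi_{s,u}}=\chi_{s^{-1},\bar u}$ [SV, Theorem 4.1].
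- **(J4)** The labelling is equivariant under pinned automorphisms commuting with $F$ [CS, Theorem 3.1].

The last two also appear in [AM1, §3]. For general $G$, restriction from $\tilde G^F$ to $G^F$ is multiplicity free [L88].

### 2.3. Unipotent characters

A class function is called *uniform* here if it is a linear combination of the $R_\gamma^H$. We use the following facts, for which see [L84], [Ca] and [GM2, Chapter 4].

**(U1)** The labels of unipotent characters, their multiplicities in the $R^H_\gamma$, their reality, and the action of diagram automorphisms are independent of $q$ and of the isogeny type. They are compatible with products and restriction of scalars. The sum $\sum_v v(1)v$ over all unipotent characters is uniform.

In (U2)–(U5) the group is simple.

**(U2)** Diagram automorphisms fix all unipotent characters, except in split type $D_n$ with $n$ even. There the standard graph automorphism moves exactly the characters with degenerate symbol. In classical types, including ${}^3D_4$, all unipotent characters are real.

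**(U3)** A real unipotent character has indicator $+1$, with two exceptions [Oh, L02, Ge]. In type ${}^2A$ the indicator is $(-1)^{\lfloor c/2\rfloor}$, where $c$ is the size of the 2-core. In type ${}^2E_6$, the two characters in the series of ${}^2A_5$ have indicator $-1$. All these exceptions form one-element families, so they are uniform.

**(U4)** Alvis–Curtis duality satisfies $\mathsf DR^H_\gamma=\epsilon_H\epsilon_{T_\gamma}R^H_\gamma$ and $\mathsf Dv=(-1)^{r}v^*$. Here $v^*$ is irreducible and in the Harish-Chandra series of $v$, and $r$ is the semisimple $\mathbb F_q$-rank of the cuspidal support. By the list of cuspidal unipotent characters [Ca, §13.7], for real $v$ the number $r$ is odd exactly when (U3) gives indicator $-1$. (The cuspidal unipotent characters of $E_7$ are not real.) Hence $\nu(\mathsf Dv)=1$ if $v$ is real, and $\nu(\mathsf Dv)=0$ otherwise.

**(U5)** For a split group and $E\in\operatorname{Irr}(W)$, put $R_E=|W|^{-1}\sum_xE(x)R_x$. In type $A$, and for degenerate symbols in type $D$, the unipotent character labelled by $E$ is $R_E$.

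Every other classical family is described by a set $Z$ [L84, 4.5, 4.6, 4.23]. In types $B,C$ we have $|Z|=2d+1$ and put $d'=d$. In type $D$ we have $|Z|=2d$ and put $d'=d-1$. The characters are the $u_M$ with $M\subset Z$ and $|M|\equiv d\pmod 2$, where $u_M=u_{Z\setminus M}$ in type $D$. The defect of $u_M$ is $\big||Z|-2|M|\big|$. Subsets $N$ of size $d$ label characters $E_N$ of $W$, and
$$\langle R_{E_N},u_M\rangle=2^{-d'}(-1)^{|M^\#\cap N^\#|}.$$
Here $M^\#=M\triangle M_0$ for a fixed subset $M_0$ of size $d$.

**Lemma 2.1.** *Let $b\in\pm W$ stabilize $\Phi_s^+$ and commute with $\psi$.*

1. *A component of $\Phi_s$ moved by $b$ is classical, and no automorphism of $\Phi$ induces a triality on it.*
2. *$b(\bar u)=u$ if and only if $u$ is real and $b(u)=u$.*

*Proof.* A moved component and its image lie in the same irreducible component $\Phi'$ of $\Phi$. The diagram of $(\Phi_s\cap\Phi')^\vee$ is a proper subdiagram of the extended diagram of $\Phi'^\vee$ [Hu, §2.15]. Such a subdiagram has at most one exceptional component. It has two components $D_4$ only if $\Phi'=D_n$ with $n\ge8$. In that case the automorphisms of $\Phi'$ are signed permutations, which induce no triality. This proves part 1.

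By part 1 and (U2), $b$ acts trivially on the unipotent characters of the exceptional factors, and all other factors of $u$ are real. Part 2 follows. ∎

Let $w_s$ be the longest element of $W_s$. By (U2), $-w_s$ fixes every unipotent character of $H^F$. The images of a label under $-w_0$ and $-w_s$ are $W$-conjugate. So for connected centre, (J3) and (J4) give
$$\chi_{s,u}^\dagger=\chi_{s,\bar u}.\tag{2.3}$$

## 3. Proof of Theorem D

We use the character formula [DL, Theorem 4.2]. If $yv\in G^F$ has semisimple part $y$ and unipotent part $v$, and $L=C_G^\circ(y)$, then
$$R_T^G(\theta)(yv)=\frac1{|L^F|}\sum_{\substack{x\in G^F\\x^{-1}yx\in T}}\theta(x^{-1}yx)\,Q^L_{xTx^{-1}}(v).\tag{3.1}$$
Every unipotent element of $C_G(y)$ lies in $L$.

### 3.1. Odd characteristic

Let $\vartheta$ be a rational involution of a connected reductive group $L$, with $q$ odd. Lusztig [L90, Theorems 3.3 and 3.4] proved that
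$$\sum_{\substack{v\in(L^\vartheta)^F\\ \text{unipotent}}}Q_T^L(v)=\frac1{|T^F|}\sum_f\epsilon_T\,\epsilon_{C_L((T\cap fL^\vartheta f^{-1})^\circ)},\tag{3.2}$$
where $f$ runs over the elements of $L^F$ such that $f^{-1}Tf$ is $\vartheta$-stable. For $\vartheta=1$ this is the usual identity $\sum_vQ_T^L(v)=|L^F|/|T^F|$.

Write $d=\vartheta v$ for the Jordan decomposition of $d\in\mathcal D^F$. As $p$ is odd, $\vartheta\in\mathcal D^F$ and $v\in G^F$. Also $\lambda(d)=\lambda(\vartheta)$.

Put $L=C_G^\circ(\vartheta^2)$. Then $\vartheta$ acts on $L$ as an involution, and $v$ ranges over the unipotent elements of $(L^\vartheta)^F$. Squaring permutes these elements. By (3.1), the left side of Theorem D equals
$$\sum_{\vartheta\in\mathcal D^F,\ \vartheta^2\in T}\frac{\lambda(\vartheta)\theta(\vartheta^2)}{|L^F|}\sum_vQ_T^L(v).$$

Apply (3.2) and put $d=f\vartheta f^{-1}$. Then $d\in N_{\mathcal D}(T)^F$ and $d^2=\vartheta^2\in T$. Each such $d$ comes from exactly $|L^F|$ pairs $(\vartheta,f)$.

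The roots of $C_L((T^d)^\circ)$ are the $\alpha\in\Phi^{-d}$ with $\alpha(d^2)=1$. The last condition is automatic. Indeed, if $d\alpha=-\alpha$, then $d$ acts on the rank one subgroup of $\alpha$ through an antidiagonal element of $\mathrm{PGL}_2$, and such an element has trivial square. So the sign in (3.2) is $\operatorname{sgn}(F|\Phi^{-d})$. This proves the theorem for odd $p$.

### 3.2. The case $\lambda=\theta=1$ in any characteristic

Let $T=T_\gamma$ with $\gamma=x\phi$. Choose $d_0\in\mathcal D^F$ normalizing $B_0$ and $T_0$, and let $\delta$ be its class modulo $T_0$. Then $\delta^2=1$. Let $I$ be the set of involutions in $W\delta$. We must show that the left side equals
$$\sum_{\tau\in I,\ \gamma\tau=\tau\gamma}\operatorname{sgn}(\gamma|\Phi^{-\tau}).\tag{3.3}$$

Let $\mathcal B$ be the flag variety and $X_x=\{B\in\mathcal B:\operatorname{pos}(B,FB)=x\}$. Let $m$ be the order of $\phi$. For positive multiples $n$ of $m$, put
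$$N_n=|G^F|^{-1}\sum_{d\in\mathcal D^F}\big|X_x^{\,d^2F^{2n}}\big|.$$
By the Lefschetz formula, $N_n=\sum_jc_j\mu_j^{n/m}$ with all $\mu_j\ne0$, and $\sum_jc_j$ is the left side of Theorem D. Distinct geometric sequences are linearly independent. It therefore suffices to show that $N_n=P(q^n)$ for a polynomial $P$ with $P(1)$ equal to (3.3).

Put $F'=\operatorname{ad}(d_0)F^n$ and $\mathsf q=q^n$. Since $F$ and $F'$ commute, an element $h\in G$ satisfies $g:=h^{-1}F'(h)\in G^F$ if and only if $k:=hF(h)^{-1}\in G^{F'}$. By Lang's theorem, each $g$ comes from $|G^{F'}|$ elements $h$, and each $k$ from $|G^F|$ elements. Substituting $d=gd_0$ and translating by $h$ gives
$$N_n=|G^{F'}|^{-1}\sum_{k\in G^{F'}}\#\{B\in\mathcal B^{F'^2}:\operatorname{pos}(B,kFB)=x\}.$$
This is the trace of $\mathsf T_x\mathsf F$ on the $G^{F'}$-invariant functions on $\mathcal B^{F'^2}$, where
$$(\mathsf T_xf)(B)=\sum_{\operatorname{pos}(B,B')=x}f(B'),\qquad(\mathsf Ff)(B)=f(F^{-1}B).$$

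Apply Lang's theorem to the $G$-orbits on $\mathcal B\times\mathcal B$, with Frobenius map $(B,B')\mapsto(F'B',F'B)$. It shows that $B\mapsto\operatorname{pos}(B,F'B)\delta$ identifies the $G^{F'}$-orbits on $\mathcal B^{F'^2}$ with $I$. The map $F$ permutes these orbits through $\phi$.

Let $\alpha$ be a simple root with reflection $r$. Consider the $\mathsf q^2+1$ points of the $\alpha$-line through a point of the orbit $\tau$.

- If $\tau\alpha\ne\pm\alpha$, one point lies in the shorter of $\tau$ and $r\tau r$, and the other $\mathsf q^2$ lie in the longer.
- If $\tau\alpha=\pm\alpha$, then $F'$ induces an $\mathbb F_{\mathsf q}$-structure on the line. Its $\mathsf q+1$ rational points lie in the orbit, $\tau$ or $r\tau$, that fixes $\alpha$. The remaining $\mathsf q^2-\mathsf q$ points lie in the other orbit.

This is the Hecke module of [LV]. Its matrix entries are polynomials in $\mathsf q$, which gives $P$. At $\mathsf q=1$,
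$$(\mathsf T_rf)(\tau)=\begin{cases}-f(\tau)+2f(r\tau)&\text{if }\tau\alpha=-\alpha,\\ f(r\tau r)&\text{otherwise.}\end{cases}$$
The term $2f(r\tau)$ lowers the dimension of the $(-1)$-eigenspace of $\tau$, while all other terms preserve it. So this term contributes nothing to traces. The remaining terms, along a reduced word for $x$, produce one minus sign for each $\beta\in\Phi^{-\tau}$ with $\beta>0>x^{-1}\beta$. By (2.1), $P(1)$ equals (3.3).

### 3.3. Characteristic two

For $y\in T^F$ put $L=C_G^\circ(y)$. Let $\mathcal E$ run over the $F$-stable cosets of $L$ in $C_{\mathcal D}(y)$ with $\mathcal E^2\subset L$. Define
$$a(L,\mathcal E)=\frac1{|L^F|}\sum_{\substack{v\in\mathcal E^F\\ \text{unipotent}}}Q_T^L(v^2),\qquad a'(L,\mathcal E)=\frac1{|T^F|}\sum_{\substack{v\in N_{\mathcal E}(T)^F\\v^2=1}}\operatorname{sgn}(F|\Phi_L^{-v}).$$

In the Jordan decomposition $d=yv$, the element $y$ has odd order, so it lies in $G^F$ and is a power of $y^2$. By (3.1), the left side of Theorem D is
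$$\sum_{y\in T^F}\lambda(y)\theta(y^2)\sum_{\mathcal E}a(L,\mathcal E).$$
The right side is the same expression with $a'$ in place of $a$. Indeed, $d^2\in T$ forces $y\in T$ and $v^2=1$. Moreover $d\alpha=-\alpha$ forces $\alpha(y)^2=1$, and hence $\alpha(y)=1$.

It remains to prove $a=a'$, which we do by induction on the dimension of the group. The terms with $L\ne G$ agree by induction. For $\lambda=\theta=1$, the difference of the two sides is therefore a positive integer multiple of $a(G,\mathcal D)-a'(G,\mathcal D)$. It vanishes by §3.2. ∎

## 4. Evaluating the formula

In this section $Z(G)$ is connected, so that $t\in G^F$. Fix $\eta=\pm1$. Put $\sigma=\iota$ if $\eta=1$, and $\sigma=\operatorname{ad}(t)$ if $\eta=-1$. Thus $W\sigma$ acts on $Y$ as $-\eta W$.

Let $\lambda=\hat z$ be a character of $G^F/G_{\rm der}^F$ with $\lambda^{1+\eta}=1$. It is $\sigma$-invariant.

**Proposition 4.1.** *For $\gamma\in W_s\psi$,*
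$$\nu_{\sigma,\lambda}(\epsilon_G\epsilon_HR_{\gamma,s})=\sum_w\operatorname{sgn}(\gamma|\Phi_s^w),$$
*where $w$ runs over the involutions in $\eta W$ that commute with $\gamma$ and satisfy $w(s)=sz$.*

*Proof.* Apply Theorem D to $\hat G=G\rtimes\mathbb Z/2$ and $\mathcal D=G\sigma$, with $\lambda(\sigma)=1$, $T=T_\gamma$ and $\theta$ given by $s$.

The right side is a sum over cosets $T^Fd$, indexed by the involutions $\tau\in W\sigma$ commuting with $\gamma$. For $h\in T^F$ we have $(hd)^2=h\tau(h)d^2$. So a coset contributes zero unless $w=-\tau$ satisfies $w(s)=sz$. In that case it contributes $\lambda(d)\theta(d^2)\operatorname{sgn}(\gamma|\Phi^{-\tau})$, for any $d$ in the coset. We claim that
$$\lambda(d)\theta(d^2)=\operatorname{sgn}(\gamma|\Phi^\tau\setminus\Phi_s).\tag{4.1}$$
Granting this, two applications of (2.2) turn the contribution into
$$\operatorname{sgn}(\gamma|\Phi)\operatorname{sgn}(\gamma|\Phi_s)\operatorname{sgn}(\gamma|\Phi_s^{-\tau})=\epsilon_G\epsilon_H\operatorname{sgn}(\gamma|\Phi_s^w),$$
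as required. We prove (4.1) in three steps.

*Step 1: Tits representatives.* Let $n:W\to N_G(T_0)$ be the Tits section of the pinning. For simple $\alpha$ with reflection $r_\alpha$, put $n_\alpha=n(r_\alpha)$. Then $n_\alpha^2=\alpha^\vee(-1)$ and $\sigma(n_\alpha)=n_{\sigma\alpha}^{-1}$.

For an involution $\tau=y\sigma$, put $d_\tau=n(y)\sigma$. Since $\sigma(y)=y^{-1}$, we have $\sigma(n(y))=n(y)^{-1}$, and so $d_\tau^2=1$.

Write $\sim$ for conjugacy under $T_0\cap G_{\rm der}$. We have $n_\alpha d_\tau n_\alpha^{-1}=n_\alpha n(y)n_{\sigma\alpha}\sigma$, and there are three cases.

- If $\ell(r_\alpha yr_{\sigma\alpha})=\ell(y)+2$, this element is $d_{r_\alpha\tau r_\alpha}$.
- If the length drops by two, it is the conjugate of $d_{r_\alpha\tau r_\alpha}$ by $n_\alpha^2$, by the first case.
- Otherwise $\tau\alpha=\pm\alpha$ and $n_\alpha n(y)=n(y)n_{\sigma\alpha}$, so the element is $\alpha^\vee(-1)d_\tau$. If $\tau\alpha=-\alpha$, this is the conjugate of $d_\tau$ by $\alpha^\vee(\sqrt{-1})$.

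Induction on $\ell(x)$ now gives, with $\tau'=x\tau x^{-1}$,
$$n(x)d_\tau n(x)^{-1}\sim\Big(\prod_{\beta\in\Phi^{\tau'},\ \beta>0>x^{-1}\beta}\beta^\vee(-1)\Big)d_{\tau'}.\tag{4.2}$$

*Step 2: a rational representative.* Write $\gamma=x\phi$. Conjugating by an element of $G_{\rm der}$, replace $(T,F)$ by $(T_0,F_\gamma)$, where $F_\gamma=\operatorname{ad}(n(x))F$. Let
$$S=\{h\tau(h)^{-1}:h\in T_0\cap G_{\rm der}\}.$$
This is an $F_\gamma$-stable torus inverted by $\tau$.

For $\beta\in\Phi^\tau$, put $e_\beta=-1$ if $\beta>0>\gamma^{-1}\beta$, and $e_\beta=1$ otherwise. Since $F(d_\tau)=d_{\phi\tau\phi^{-1}}$, formula (4.2) gives
$$F_\gamma(d_\tau)=h_0\prod_{\beta\in\Phi^\tau}\beta^\vee(e_\beta)\cdot d_\tau\qquad\text{for some }h_0\in S.$$
By Lang's theorem, choose $h_1\in S$ with $h_1=F_\gamma(h_1)h_0$, and choose $c_\beta\in\Bbbk^\times$ with $c_\beta=e_\beta c_{\gamma^{-1}\beta}^q$. Put $h_2=\prod_{\beta\in\Phi^\tau}\beta^\vee(c_\beta)$.

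Then $d=h_1h_2d_\tau$ is fixed by $F_\gamma$. It lies in $G_{\rm der}\sigma$, so $\lambda(d)=1$. Since $\tau$ inverts $h_1$ and fixes $h_2$, we have $d^2=h_2^2$.

*Step 3: the value of $\theta$.* Let $O\subset\Phi^\tau$ be a $\gamma$-orbit of length $l$, and let $\beta\in O$. Then $c_\beta^{q^l-1}=e_O:=\prod_{\beta'\in O}e_{\beta'}$. The contribution of $O$ to $h_2^2$ is $N_\beta(c_\beta^2)$, where
$$N_\beta:\mathbb F_{q^l}^\times\to T_0^{F_\gamma},\qquad c\mapsto\prod_{j=0}^{l-1}(\gamma^j\beta)^\vee(c^{q^j}).$$
By the definition of the correspondence between $\theta$ and $s$, the character $\theta\circ N_\beta$ has the same order as $s(\beta^\vee)$. Since $w\beta=-\beta$ and $w(s)=sz$, we have $s(\beta^\vee)^2=1$.

Thus $O$ contributes $1$ to $\theta(d^2)$ if $O\subset\Phi_s$. Otherwise $p$ is odd and $\theta\circ N_\beta$ is the quadratic character, so $O$ contributes $e_O$. By (2.1), the product of these contributions is the right side of (4.1). ∎

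## 5. From Deligne–Lusztig characters to irreducible characters

Uniform functions do not span all class functions. Nevertheless, the values found in §4 are extremal enough to determine every indicator. The argument refines the classical involution count used in [Go1, TrV].

Let $b\in\pm W$ be an involution that stabilizes $\Phi_s^+$ and commutes with $\psi$. Let $\mathcal U_b$ be the set of real, $b$-stable unipotent characters of $H^F$. Define a linear form $K_b$ on uniform functions by
$$K_b(R^H_\gamma)=\sum_{\substack{w\in W_sb,\ w^2=1\\ w\gamma=\gamma w}}\operatorname{sgn}(\gamma|\Phi_s^w).$$
This is well defined, because the $R^H_\gamma$ for distinct $W_s$-classes of $\gamma$ are orthogonal.

**Proposition 5.1.** *For each $u\in\mathcal U_b$ there is a real linear combination $\varphi$ of the $R_\gamma^H$ such that*
$$K_b(\varphi)=\sum_{v\in\mathcal U_b}|\langle\varphi,v\rangle|\qquad\text{and}\qquad\kappa_u(b)\langle\varphi,u\rangle>0.$$

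*Proof.* Everything is multiplicative over the $\langle\psi,b\rangle$-orbits of components of $\Phi_s$. So we may replace $\Phi_s$ by the union $\Psi$ of one such orbit. By (U1) we may assume that $q$ is odd.

**Case 1: $b$ interchanges two $\psi$-orbits.** We may take $H=H_1\times H_1$, with $b$ the swap. By Lemma 2.1 and (U2), $\mathcal U_b$ consists of all $v\boxtimes v$. No root is fixed by any $w$ in the sum defining $K_b$, so
$$K_b(R_{\gamma_1}\boxtimes R_{\gamma_2})=\#\{y\in W(H_1):y\gamma_1y^{-1}=\gamma_2\}=\langle R_{\gamma_1},R_{\gamma_2}\rangle.$$
Take $\varphi=\varphi_1\boxtimes\varphi_1$ with $\varphi_1=\sum_vv(1)v$. Then $K_b(\varphi)=\sum_vv(1)^2$, as required.

**Case 2: there is one $\psi$-orbit, of length $m$, and $b$ stabilizes each component.** Fix a component $\Psi_0$. An involution $w$ commuting with $\gamma$ is equivalent to its restriction to $\Psi_0$, an involution commuting with $\gamma^m$. Also $\operatorname{sgn}(\gamma|\Psi^w)=\operatorname{sgn}(\gamma^m|\Psi_0^w)$, since both sets have even size and both permutations have the same number of cycles. So we may assume $H$ is simple.

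We claim that for every uniform $\varphi$,
$$K_b(\varphi)=\sum_{v\in\mathcal U_b}\kappa_v(b)\langle\varphi,v\rangle.\tag{5.1}$$
We use Theorem D with $\lambda=\theta=1$ in three subcases.

- *$b=-w_s\ne1$ on $\Psi$.* Here $-w$ runs over the involutions of $W(H)$ commuting with $\gamma$. Taking $\mathcal D=H$ gives $K_b=\nu$ on uniform functions. Apply (U2) and (U3).
- *$b=1$ on $\Psi$.* The same formula and (2.2) give $K_b=\nu\circ\mathsf D$. Apply (U4).
- *Otherwise* $\Psi=D_n$ with $n$ even, $b$ is a graph automorphism of order two, and $\psi\in\{1,b\}$. Take $H=\mathrm{SO}_{2n}$ and $\mathcal D=\mathrm O_{2n}\setminus H$. As $-1\in W(H)$, Theorem D gives $K_b=\nu_{\sigma,1}$, where $\sigma$ is conjugation by a rational reflection. This indicator vanishes outside $\mathcal U_b$. A character $v\in\mathcal U_b$ extends to a character $\hat v$ of $\mathrm O_{2n}^\pm(q)$. For odd $q$, all irreducible characters of that group have indicator $1$ [Go2]. Hence $\nu_{\sigma,1}(v)=2\nu(\hat v)-\nu(v)=1$.

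This proves (5.1). The function
$$\varphi=\sum_vv(1)v-2\sum_{v\in\mathcal U_b,\ \kappa_v(b)=-1}v(1)v$$
is uniform by (U1) and (U3), and it has the required properties.

**Case 3: there is one $\psi$-orbit and $b$ moves its components.** The orbit has even length $2m$, and $b\Psi_0=\psi^m\Psi_0$ for a component $\Psi_0$. Let $W_0$ be its Weyl group.

By Lemma 2.1, $\Psi_0$ is classical and $\delta=\psi^mb|_{\Psi_0}$ is an involution. Thus $\psi^{2m}|_{\Psi_0}=\delta^2=1$. The unipotent characters are therefore those of a split classical group over $\mathbb F_{q^{2m}}$, and $b$ acts on them through $\delta$. Under this identification $R^H_\gamma=R_x$, with $x=\gamma^{2m}|_{\Psi_0}$.

The map $w\mapsto y=\gamma^mw|_{\Psi_0}$ is a bijection from the index set of $K_b(R^H_\gamma)$ onto $\{y\in W_0\delta:y^2=x\}$. Its inverse defines $w$ on $\gamma^j\Psi_0$ as $\gamma^{j-m}y\gamma^{-j}$. No such $w$ fixes a root. Hence
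$$K_b(R_E)=|W_0|^{-1}\sum_{y\in W_0\delta}E(y^2).$$
Both $W_0$ and $W_0\langle\delta\rangle$ are isomorphic to Weyl groups, so all their representations are defined over $\mathbb Q$. It follows that $K_b(R_E)=1$ for every $\delta$-stable $E$.

If $u=R_E$, take $\varphi=R_E$. Otherwise $u=u_M$ as in (U5). The set $M^\#$ has even size. Choose $d$ disjoint pairs in $Z$ such that $M^\#$ is a union of some of them. Following a construction of Lusztig, put
$$\varphi=\sum_NR_{E_N},$$
where $N$ runs over the $2^d$ sets consisting of one element from each pair. Every $E_N$ is $\delta$-stable, so $K_b(\varphi)=2^d$.

Let $u_{M'}$ belong to the family and put $S=M'^\#$. The sum $\sum_N(-1)^{|S\cap N|}$ factors over the pairs. It vanishes unless $S$ is a union of pairs, in which case it is $2^d(-1)^{|S|/2}$. (In types $B$ and $C$, the unpaired element cannot lie in $S$, because $|S|$ is even.) For such $S$, (U5) gives
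$$\langle\varphi,u_{M'}\rangle=2^{d-d'}(-1)^{|S|/2+|S\cap M_0|}=2^{d-d'}(-1)^j,\qquad j=\frac{|M'|-d}2.$$
Exactly $2^{d'}$ characters occur, and $u$ is among them. The absolute values of their coefficients add up to $2^d=K_b(\varphi)$.

Finally, the defect of $u_{M'}$ is $|1-4j|$ in types $B,C$, and $4|j|$ in type $D$. In both cases $(-1)^j=\kappa_{u_{M'}}(b)$. ∎

**Theorem 5.2.** *Let $Z(G)$ be connected, and let $\eta,\sigma,\lambda=\hat z$ be as in §4. Then $\nu_{\sigma,\lambda}(\chi_{s,u})=0$ unless $u$ is real and some $b\in\eta W$ satisfies*
$$b(s)=sz,\qquad b\Phi_s^+=\Phi_s^+,\qquad b\psi=\psi b,\qquad b(u)=u.$$
*Any such $b$ is unique and is an involution. If it exists and $u$ is real, then $\nu_{\sigma,\lambda}(\chi_{s,u})=\kappa_u(b)$.*

*Proof.* By (2.3), (J2) and (J3), the equality $\overline{\chi_{s,u}}\circ\sigma=\lambda\chi_{s,u}$ reads $\chi_{s^\eta,\bar u}=\chi_{sz,u}$. Suppose it holds, and let $w\in W$ conjugate the first label to the second. Put $b=w$ if $\eta=1$, and $b=-ww_s$ if $\eta=-1$. Then $b$ satisfies the first three conditions, and $b(\bar u)=u$. Lemma 2.1 now gives the vanishing statement.

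Since $\operatorname{Stab}_W(s)=W_s$, only the identity of $W$ fixes both $s$ and $\Phi_s^+$. This gives uniqueness. It also gives $b^2=1$, because $b^2(s)=sz^{1+\eta}=s$.

Given $b$, put $f(v)=\nu_{\sigma,\lambda}(\chi_{s,v})$. Then $|f|\le1$, and $f$ vanishes outside $\mathcal U_b$. We have $\{w\in\eta W:w(s)=sz\}=W_sb$. So by (J1) and Proposition 4.1, the linear extension of $f$ agrees with $K_b$ on uniform functions. For $\varphi$ as in Proposition 5.1,
$$\sum_{v\in\mathcal U_b}f(v)\langle\varphi,v\rangle=\sum_{v\in\mathcal U_b}|\langle\varphi,v\rangle|.$$
This forces $f(u)$ to be the sign of $\langle\varphi,u\rangle$, which is $\kappa_u(b)$. ∎

## 6. Proofs of Theorems A and B

Now $G$ is arbitrary. We apply Theorem 5.2 to $\tilde G$ and $\chi=\chi_{\tilde s,u}$. As $\lambda$ ranges over the characters of $\tilde G^F/G^F$, the elements $b$ in that theorem belong to $A_u^\eta$, and $\lambda=\lambda_b$.

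The involution $\iota$ of $\tilde G$ extends that of $G$ and inverts $\tilde G/G$. Let $V$ afford $\chi$. Its restriction to $G^F$ is $\bigoplus_{\rho'\in\mathcal O}V_{\rho'}$.

### Proof of Theorem A

*Part 1.* If $u$ is real, then $\chi^\dagger=\chi$ by (2.3), so $\rho^\dagger\in\mathcal O$. Conversely, suppose $\rho^\dagger\in\mathcal O$. By Clifford theory, $\chi^\dagger=\hat z\chi$ for a character $\hat z$ of $\tilde G^F/G^F$. Thus $\chi_{\tilde s,\bar u}=\chi_{\tilde sz,u}$, and Lemma 2.1 shows that $u$ is real.

Assume from now on that $u$ is real. Theorem 5.2, with $b=1$, gives a nondegenerate *symmetric* form $J$ on $V$ such that $J(gv,\iota(g)v')=J(v,v')$ for $g\in\tilde G^F$. It pairs $V_\rho$ perfectly with $V_{\rho^\dagger}$.

*Part 4.* If $\rho^\dagger=\rho$, restrict $J$ to $V_\rho$.

*Part 2.* Let $a\in A_u[2]$. Let $I_a$ be the operator that acts on $V_{x\cdot\rho}$ as the scalar $x(a)$, for each $x\in\widehat{A_u}$. Then $I_ag=\lambda_a(g)gI_a$. So the form $J_a(v,v')=J(v,I_av')$ satisfies
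$$J_a(gv,\iota(g)v')=\lambda_a(g)^{-1}J_a(v,v').$$
By Theorem 5.2, its symmetry sign is $\kappa_u(a)$. Choose $v\in V_\rho$ and $v'\in V_{\xi\cdot\rho}$ with $J(v,v')\ne0$. Then
$$J_a(v,v')=\xi(a)J(v,v'),\qquad J_a(v',v)=J(v,v').$$
Hence $\xi(a)=\kappa_u(a)$.

*Part 3.* Since $\iota$ inverts $\tilde G/G$, we have $(x\cdot\rho)^\dagger=x^{-1}\xi\cdot\rho$. So $\iota$ dualizes $x\cdot\rho$ exactly when $x^2=\xi$. This equation is solvable exactly when $\xi$ is trivial on $A_u[2]$, and it then has $|A_u[2]|$ solutions.

The group $G_{\rm ad}^F$ acts transitively on $F$-stable pinnings and conjugates the corresponding involutions. So $\rho$ is dualized for some pinning if and only if $\iota$ dualizes some member of $\mathcal O$. ∎

### Proof of Theorem B

Take $\eta=-1$, so that $\sigma=\operatorname{ad}(t)$ and every character $\lambda$ of $\tilde G^F/G^F$ is allowed. Theorem 5.2 shows that all $b\in A_u^-$ are involutions.

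We have $g\sigma(g)=(gt)^2t^{-2}$, with $t^2$ central. Therefore
$$\nu_{1,\lambda}(\chi)=\lambda(t)\,\omega_\chi(t^2)\,\nu_{\sigma,\lambda}(\chi).$$
All members of $\mathcal O$ have the same indicator, so orthogonality of the $\lambda$ gives
$$\sum_\lambda\nu_{1,\lambda}(\chi)=\frac1{|G^F|}\sum_{g\in G^F}\chi(g^2)=|A_u|\,\nu(\rho).$$
Substituting the values from Theorem 5.2 proves the formula. ∎

## 7. Consequences

### Proof of Corollary C

*Part 1.* If $|Z(G)/Z(G)^\circ|$ is odd, then $A_u[2]=1$. Otherwise let $a\in A_u[2]$. A factor $-1$ in $\kappa_u(a)$ requires one of two events:

- $a$ moves a component of type $B_r$ or $C_r$ with $r\ge2$, or $D_r$ with $r\ge4$;
- $a$ acts nontrivially on a stable component of type $E_6$, or $A_r$ with $r\ne3$.

Type $A_3$ is excluded because every partition of $4$ has empty 2-core.

Let $G'$ be a simple factor of the adjoint group of $G^*$, and let $s'$ and $a'$ be the components of $s$ and $a$ in it. Then $a'$ belongs to the component group of $C_{G'}(s')$. Taking commutators with a lift of $s'$ embeds this group in the centre of the simply connected cover. So $a'=1$ in types $G_2,F_4,E_6,E_8$. In type $A$, $a'$ permutes coordinates, and neither event occurs.

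It remains to treat $G'$ of type $B_n$, $D_{2m+1}$ or $D_4$. Here each central involution lies in the kernel of a map $\mathrm{Spin}\to\mathrm{SO}$; for $D_4$ we use triality. Hence $a'$ is represented in the centralizer of a lift of $s'$ to $\mathrm{SO}$. That centralizer lies in a product of general linear groups and two orthogonal groups, with the same identity component. Again neither event occurs. Apply Theorem A.

*Part 2.* In each case take $s$ of order two in the adjoint group $G^*$, and take $\psi=a$, as follows.

| $G$ | Type of $H$ | $a$ | $u$ |
|---|---|---|---|
| $B_n$, $n\ge3$ odd | $A_{n-1}$ | $w_0w_s$ | 2-core $(2,1)$ |
| $B_{2m}$, $m\ge2$ | $C_m\times C_m$ | the swap | defect $3$ |
| $D_{2m}$, $m\ge3$ | $A_{2m-1}$ | $w_0w_s$ | 2-core $(3,2,1)$ |
| $E_7$ | $E_6$ | $w_0w_s$ | series of ${}^2A_5$ |

In the second row, $s$ is the image of $\operatorname{diag}(1_{2m},-1_{2m})\in\mathrm{Sp}_{4m}$. In the other rows, $s$ is the value at $-1$ of a minuscule coweight, and $w_0=-1$ fixes it. In every row $u$ is real, $a\in A_u[2]$ and $\kappa_u(a)=-1$. Apply Theorem A.

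*Part 3.* Here $\iota=\operatorname{ad}(t)$ on $G$. If $\rho$ is real, then $\rho^\dagger\in\mathcal O$, so $u$ is real and $V$ carries the symmetric form $J$ of §6. The form $J'(v,v')=J(v,tv')$ is nondegenerate and $G^F$-invariant. By multiplicity one, it is nondegenerate on $V_\rho$.

Write $t=jc$, with $j=\prod_{\alpha>0}\alpha^\vee(\sqrt{-1})$ and $c\in Z(\tilde G)$. Then $\iota(t)=jc^{-1}$, so $t\,\iota(t)=z_G$. Therefore
$$J'(v',v)=J(tv,v')=J(v,\iota(t)^{-1}v')=\omega_\rho(z_G)J'(v,v').$$

*Part 4.* The element $b\in A_u^-$ sends the block of $s$ with eigenvalue $\zeta$ to the block with eigenvalue $\zeta^{-1}$. It stabilizes only the blocks with $\zeta=\pm1$. These are unitary groups, and $b$ acts on them by the opposition involution. Moved components have type $A$ and contribute $1$. Apply Theorem B. ∎

### An elementary counterexample

Let $G=\mathrm{Spin}_7$ and $q\equiv3\pmod4$. The half-sum of the positive coroots is $(3,2,1)$, which lies in the coroot lattice. Hence $\iota$ is an inner automorphism of $G^F$. So [AM1, Theorem 1.4] would imply that every element of $G^F$, and of its quotient $\Omega_7(q)$, is conjugate to its inverse. This is false; compare [TZ].

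To see this, write the quadratic space as $V_5\perp V_1\perp V_1'$, with all three Gram determinants squares. Let $v$ be a regular unipotent element of $\mathrm{SO}(V_5)$, and put $g=(-v)\oplus(-1)\oplus1$.

The spinor norm of an involution in $\mathrm{SO}$ is the Gram determinant of its $(-1)$-eigenspace. Thus $g\in\Omega_7(q)$. The centralizer of $g$ in $\mathrm{SO}_7(q)$ is generated by a $p$-group and the even sign changes on the three summands, so it lies in $\Omega_7(q)$.

In a suitable basis of $V_5$ with antidiagonal Gram matrix, $\operatorname{diag}(1,-1,1,-1,1)$ inverts $v$. Its $(-1)$-eigenspace is a hyperbolic plane, so its spinor norm is the nonsquare $-1$. Every element of $\mathrm{SO}_7(q)$ that inverts $g$ therefore lies outside $\Omega_7(q)$.

The first row of the table above exhibits corresponding characters for every odd $q$: a pair of non-real characters of $\mathrm{Spin}_7(q)$ of degree $\tfrac12q(q-1)^2(q^2+1)(q^3-1)$.
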